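\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[A short proof of the Unique Outchannel Theorem]
{A short proof of the Unique Outchannel Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a map of the plane carry a continuum $X$ minimally into its topological
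hull, with no fixed point in the hull. A theorem of Bell, proved in full by
Fokkink, Mayer, Oversteegen and Tymchatyn, says that $X$ has exactly one
outchannel, which is dense and has variation $-1$. We give a short proof.
Comparing two branches of $\log(z-f(x))$ yields an integer-valued function $V$
on the angles of landing external rays. Variation is an increment of $V$, and
$V$ drops by one in a full turn. Minimality forces $V$ to be non-increasing, so
it has one jump in each turn, and this jump is the outchannel. The same function
gives a short, separate proof of the fixed point theorem for positively oriented
maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\C$ is the plane, $B(a,r)$ is the open round disk with center $a$
and radius $r$, and maps are continuous. The \emph{topological hull} $T(X)$ of a
plane continuum $X$ is the complement of the unbounded component of $\C\sm X$.
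The results below grew out of an old problem.

\smallskip
{\bf Fixed Point Question}: {\em Must every self-map of a non-separating plane
continuum fix a point?}
\smallskip

A counterexample would give a map $f:\C\to\C$ and a continuum $X$ such that
$f(X)\subset T(X)$ and $f$ fixes no point of $T(X)$. By Zorn's Lemma, $X$ may be
taken minimal. Bell \cite{bell67}, Sieklucki \cite{siek68} and Iliadis
\cite{ilia70} showed that such an $X$ is indecomposable and has a dense channel.
Bell went on to attach an integer, the \emph{variation}, to small crosscuts. He
discovered that there is just one prime end defined by crosscuts of non-zero
variation, and that their variation is $-1$. The first complete proof of this
Unique Outchannel Theorem is due to Fokkink, Mayer, Oversteegen and Tymchatyn
\cite[Theorem 7.1]{fmot}; see also the memoir \cite{bfmot}, and \cite{bo09} for
an application.

That proof, the only one known to us, rests on the formula Index = Variation + 1,
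on Bell's Lollipop Lemma, and on the Kulkarni-Pinkall partition \cite{kp94} of
the complement of $T(X)$. Chords of the partition are added to $T(X)$ according
to the sign of their variation, and the boundaries of the resulting auxiliary
continua are analyzed in detail.

In this paper we prove the theorem (Theorem~\ref{unique}) without any of these
results or constructions. We write variation as the increment of a single
function $V$ (Proposition~\ref{increment}) and prove that $V$ is non-increasing
(Theorem~\ref{monotone}). Beyond elementary plane topology we need Sard's theorem
and three textbook facts about the Riemann map, stated in
Section~\ref{primeends}. The conclusion is obtained for all small crosscuts, not
only for Kulkarni-Pinkall chords, and $f$ is not required to be perfect.

Several of the ideas are borrowed. Measuring the direction from $f(z)$ to $z$
against the external rays is Bell's idea (see the introduction of \cite{bfmot}),
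and the function $V$ is a way of recording it. Step~2 in the proof of
Theorem~\ref{monotone} is our substitute for his Lollipop Lemma. The argument
that the limit set of a channel with non-zero variation is invariant, which we
use twice, is adapted from \cite[Lemma 6.4]{fmot}. What we believe to be new is
the reduction to the monotonicity of $V$, and the proof of monotonicity by
following one curve on which two values compete.

Cartwright and Littlewood \cite{cl51} answered the Fixed Point Question for
orientation-preserving homeomorphisms of the plane, and Hamilton \cite{ham54} and
Brown \cite{brown77} found short proofs of their theorem. Bell treated all plane
homeomorphisms \cite{bell78} and announced the holomorphic case (see Akis
\cite{akis99}). The other principal result of \cite{fmot}, Theorem 10.3 there,
covers all positively oriented maps. We reprove it as Theorem~\ref{fixpoint}. Its
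proof uses only Section~\ref{tools}.

\section{Tools}\label{tools}

In this section $f:\C\to\C$ is a map and $X$ is a continuum such that
$f(X)\subset K=T(X)$ and $f$ has no fixed point in $K$. In particular $X$ is not
a point. Put $U=\C\sm K$, and note that $\bd U=\bd K\subset X$. The winding
number of a loop $\gamma$ about $v$ is written $\win(\gamma,v)$.

\subsection{Prime ends and crosscuts}\label{primeends}

Let $\Delta^\infty=\{|u|>1\}\cup\{\infty\}$, and fix a Riemann map
$\phi:\Delta^\infty\to U\cup\{\infty\}$ with $\phi(\infty)=\infty$. We work in
the universal cover
\[
\Phi:\HH=\{\re\zeta>0\}\to U,\qquad \Phi(\zeta)=\phi(e^{2\pi\zeta}),
\]
whose deck group is generated by $\zeta\mapsto\zeta+i$. The sets
$D_\rho=K\cup\Phi(\{0<\re\zeta\le\rho\})$ are closed topological disks which
decrease to $K$ as $\rho\to0$. The curve $s\mapsto\Phi(\rho+is)$ runs
counterclockwise along $\bd D_\rho$.

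For $t\in\R$, let $R_t=\{\Phi(r+it)\mid r>0\}$ be the \emph{external ray} and
$\E_t$ the prime end corresponding to $e^{2\pi it}$. If $\Phi(r+it)\to a$ as
$r\to0$, then $R_t$ \emph{lands} at $a$ and $t$ is a \emph{landing angle}.

A \emph{crosscut} is an open arc $Q\subset U$ which tends to points $a,b\in K$ at
its ends, and for which $\phi^{-1}(Q)$ joins two distinct points of the unit
circle. We allow $a=b$. The \emph{shadow} $\Sh(Q)$ is the bounded component of
$U\sm Q$. The closure of $\phi^{-1}(\Sh(Q))$ meets the unit circle in an arc with
angles $[s,s']$, where $s<s'<s+1$, and we say that $Q$ \emph{spans} $(s,s')$.
Then $Q$ lifts to an arc in $\HH$ from $is$ to $is'$, and we orient $Q$
accordingly. The ray $R_t$ crosses $Q$ \emph{essentially} if
$\Phi(r+it)\in\Sh(Q)$ for all small $r$. When $s,s'\notin t+\Z$, this happens
exactly when $(s,s')$ meets $t+\Z$.

The following facts are classical; see \cite[Chapter 2]{pomm92} and
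\cite[\S17]{miln06}.
\begin{enumerate}
\item[(P1)] (Wolff's Lemma) For all $t\in\R$ and $\e>0$ there is $r\in(0,\e)$
such that $\Phi$ maps the semicircle $\HH\cap\{|\zeta-it|=r\}$ to a curve of
length less than $\e$.
\item[(P2)] If a path in $U$ tends to a point $a\in K$, then each of its lifts
tends to a point $is$, and $R_s$ lands at $a$.
\item[(P3)] The \emph{principal continuum} $\pr(\E_t)=\ol{R_t}\sm R_t$ is a
subcontinuum of $\bd K$, possibly a point. Each of its points is the limit of a
sequence of crosscuts which span intervals containing $t$.
\end{enumerate}
By (P2), every open arc in $U$ with two distinct endpoints in $K$ is a crosscut,
and the ends of a spanned interval are landing angles. By (P1) and (P2), landing
angles are dense in $\R$.

\subsection{Variation}

A \emph{half-line} is a closed subset of $\C$ homeomorphic to $[0,\infty)$. Its
complement is a simply connected domain. Call a crosscut $Q$ \emph{admissible} if
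$f(\ol Q)\cap\ol Q=\emptyset$ and $f$ has no fixed point in $T(X\cup Q)$.

Fix a disk $D=D_{\rho_0}$ without fixed points of $f$, and put
\[
m=\min_{x\in D}|x-f(x)|>0 .
\]
A crosscut in $D$ of diameter less than $m$ is admissible. Hence all sufficiently
small crosscuts are admissible.

\begin{defn}[Variation, Bell]\label{variation}
Let $Q$ be an admissible crosscut from $a$ to $b$. Choose $v\in Q$, a half-line
$J\subset U$ starting at $v$, and a path $\beta$ in $\C\sm J$ from $f(b)$ to
$f(a)$. Then $\var(f,Q)$ is the winding number about $v$ of the loop
$f|_{\ol Q}$ followed by $\beta$.
\end{defn}

In \cite[Definition 2.8]{fmot} this winding number is expressed as a signed count
of the crossings of $f(\ol Q)$ with a junction of three half-lines at $v$; see
the remark after that definition. Proposition~\ref{increment} will show that the
choices do not matter. Note that $\var(f,Q)=0$ if $f(\ol Q)$ misses $J$.

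\subsection{A potential for variation}

We introduce two logarithms. The first exists because $f$ has no fixed points in
$D$. Let $\lambda$ be a continuous logarithm of $x-f(x)$ on the disk $D$. For
$x\in D$ and $|z-x|<m$ put
\[
\Lambda(z,x)=\lambda(x)+\mathrm{Log}\Bigl(1+\frac{z-x}{x-f(x)}\Bigr),
\]
where $\mathrm{Log}$ is the principal branch. This is a continuous logarithm of
$z-f(x)$.

The second does not involve $f$. The function $(\phi(u)-w)/u$ is continuous and
non-zero on $\Delta^\infty\times K$. It is constant on the deformation retract
$\{\infty\}\times K$, so it has a continuous logarithm $g(u,w)$. Then
\[
L(\zeta,w)=2\pi\zeta+g(e^{2\pi\zeta},w)
\]
is a continuous logarithm of $\Phi(\zeta)-w$ on $\HH\times K$, and
$L(\zeta+i,w)=L(\zeta,w)+2\pi i$. If $J\subset U$ is a half-line starting at
$\Phi(\zeta)$, then $\C\sm J$ is simply connected and contains the connected set
$K$. Therefore
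\begin{equation}\label{extend}
L(\zeta,\cdot)\text{ extends to a continuous logarithm of }\Phi(\zeta)-w
\text{ on }\C\sm J.
\end{equation}

\begin{defn}[Potential]
For $\zeta\in\HH$ and $x\in X$ with $|\Phi(\zeta)-x|<m$, let
\[
N(\zeta,x)=\frac{\Lambda(\Phi(\zeta),x)-L(\zeta,f(x))}{2\pi i}.
\]
This function is continuous and integer-valued. If $R_s$ lands at $a$, the
\emph{potential} $V(s)$ is the common value of $N(r+is,a)$ for all small $r>0$.
\end{defn}

Since $N(\zeta+i,x)=N(\zeta,x)-1$, we have
\begin{equation}\label{turn}
V(s+1)=V(s)-1 .
\end{equation}

\begin{lem}\label{access}
Let $\gamma$ be a path in $\HH$ which tends to $is$ and along which $\Phi$ tends
to $a$. Then $N(\cdot,a)=V(s)$ on a tail of $\gamma$.
\end{lem}

\begin{proof}
By (P2), $R_s$ lands at $a$. Take tails of $\gamma$ and of the line $\im\zeta=s$
which $\Phi$ maps into $B(a,m/2)$. By (P1), some semicircle about $is$ meets both
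tails and has an image of length less than $m/2$. So $N(\cdot,a)$ is defined, and
hence constant, on the connected union of these three sets.
\end{proof}

\begin{prop}[Variation = Increment]\label{increment}
If an admissible crosscut $Q$ spans $(s,s')$, then $\var(f,Q)=V(s')-V(s)$.
\end{prop}

\begin{proof}
Let $q:[0,1]\to\ol Q$ parameterize $Q$ from $a$ to $b$, and let
$\tilde q:(0,1)\to\HH$ be its lift from $is$ to $is'$. Like $K$, the continuum
$T(X\cup Q)$ lies in a closed disk without fixed points. So $\lambda|_K$ extends
to a continuous logarithm $\lambda'$ of $x-f(x)$ on $K\cup Q$. The function
$q(\sigma)-f(q(\tau))$ has no zero on $[0,1]^2$, so it has a continuous logarithm
$G(\sigma,\tau)$ with $G(\sigma,\sigma)=\lambda'(q(\sigma))$.

The difference $G(\sigma,0)-L(\tilde q(\sigma),f(a))$ is continuous on $(0,1)$
with values in $2\pi i\Z$, hence constant. For small $\sigma$ we have
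$G(\sigma,0)=\Lambda(q(\sigma),a)$, so the constant is $2\pi iV(s)$ by
Lemma~\ref{access}. In the same way,
$G(\sigma,1)-L(\tilde q(\sigma),f(b))=2\pi iV(s')$. Let $v,J,\beta$ be as in
Definition~\ref{variation}, with $v=q(\sigma)$, and put $\zeta=\tilde q(\sigma)$.
Subtracting,
\[
2\pi i\,(V(s')-V(s))=[G(\sigma,1)-G(\sigma,0)]+[L(\zeta,f(a))-L(\zeta,f(b))].
\]
The first bracket is the increment of $\log(v-w)$ as $w$ runs along $f\circ q$.
By \eqref{extend}, the second is its increment along $\beta$. Their sum is
$2\pi i\,\var(f,Q)$.
\end{proof}

\section{Outchannels}\label{out}

We keep the notation of Section~\ref{tools}. The pair $(f,X)$ satisfies the
\emph{standing hypothesis} if, in addition, no proper subcontinuum $Y$ of $X$ has
$f(Y)\subset T(Y)$.

\begin{defn}[Outchannel]
A prime end $\E_t$ is an \emph{outchannel} if it is defined by a chain of
crosscuts of non-zero variation. It is \emph{dense} if $\pr(\E_t)=\bd T(X)$.
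\end{defn}

In \cite{fmot} an outchannel $\E_t$ is called \emph{geometric} if every
sufficiently small Kulkarni-Pinkall chord which $R_t$ crosses essentially has
non-zero variation. These chords are crosscuts, and we need to know nothing else
about them.

Two lemmas are needed. By a \emph{ray} we mean the image of a one-to-one map
$(0,\infty)\to U$ which tends to $\infty$ as the parameter does. Each point of a
ray is the initial point of a half-line contained in the ray.

\begin{lem}\label{lock}
Let $J$ be a ray, and let $p\in X$ satisfy $f(p)\notin\ol J$. Then for every
sufficiently small round disk $W$ about $p$,
\[
N(\zeta,x)=N(\zeta,p)\quad\text{whenever } x\in X\cap W
\text{ and }\Phi(\zeta)\in J\cap W .
\]
\end{lem}

\begin{proof}
Let $W\subset D$ have diameter less than $m$ and satisfy
$f(W)\cap\ol J=\emptyset$. If $\Phi(\zeta)\in J\cap W$, then by \eqref{extend}
the formula for $N(\zeta,x)$ defines a continuous integer-valued function of $x$
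on all of $W$. Such a function is constant.
\end{proof}

The next proof is the regular value argument familiar from Hirsch's proof of the
Brouwer fixed point theorem \cite[\S2]{miln65}.

\begin{lem}\label{wall}
Let $\Pi=\{0<\re\zeta\le\rho,\ s\le\im\zeta\le s'\}$ be the union of relatively
open sets $A^-$ and $A^+$. Suppose that $A^+$ misses the lower edge of $\Pi$ and
$A^-$ misses the upper edge. Then $A^-\cap A^+$ contains a simple curve $\Gamma$
which starts on the right edge, meets the edges nowhere else, and along which
$\re\zeta\to0$.
\end{lem}

\begin{proof}
Let $\{1-h,h\}$ be a smooth partition of unity subordinate to $\{A^-,A^+\}$. Then
$h=0$ near the lower edge and $h=1$ near the upper edge. By Sard's theorem, some
$c\in(0,1)$ is a regular value both of $h$ and of its restriction to the right
edge. The set $h^{-1}(c)\subset A^-\cap A^+$ is a $1$-manifold, closed in $\Pi$,
whose boundary is its intersection with the right edge. This intersection has an
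odd number of points, because $h$ goes from $0$ to $1$ along that edge. A compact
component has zero or two boundary points, so some component $\Gamma$ is
homeomorphic to $[0,\infty)$. Being closed in $\Pi$, it leaves every compact
subset of $\Pi$.
\end{proof}

\section{Uniqueness of the outchannel}

\begin{thm}[Monotonicity]\label{monotone}
Suppose that $(f,X)$ satisfies the standing hypothesis. If $s<s'$ are landing
angles, then $V(s')\le V(s)$.
\end{thm}

\begin{proof}
Since landing angles are dense, we may assume that $s'<s+1$. Suppose, to the
contrary, that $V(s')>V(s)=k$. Let $\Pi$ be as in Lemma~\ref{wall}, with
$\rho\le\rho_0$ so small that $2d(\Phi(\zeta),X)<m$ on $\Pi$. The map $\Phi$ is
one-to-one on $\Pi$.

Say that $x\in X$ is \emph{near} $\zeta\in\Pi$ if
$|\Phi(\zeta)-x|<2d(\Phi(\zeta),X)$, and in that case call $N(\zeta,x)$ a
\emph{label} of $\zeta$. Every $\zeta\in\Pi$ has at least one label. By the
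triangle inequality,
\begin{equation}\label{near}
|x-p|<3|\Phi(\zeta)-p|\quad\text{if $x$ is near $\zeta$ and $p\in X$.}
\end{equation}

Let $R_s$ land at $a$. Since $f(a)\in K\sm\{a\}$, Lemma~\ref{lock} applies to
$R_s$ and $a$. Let $B(a,3\e)$ be a disk given by that lemma, with $6\e<m$.
Decrease $\rho$ so that $\Phi$ maps the lower edge of $\Pi$ into $B(a,\e)$. Then
\begin{equation}\label{edge}
N(\zeta,x)=k\quad\text{for $\zeta$ on the lower edge and }x\in X\cap B(a,3\e).
\end{equation}
By \eqref{near}, the only label on the lower edge is $k$. Decreasing $\rho$
again, we arrange in the same way that the only label on the upper edge is
$V(s')$.

Let $A^-$ be the set of points of $\Pi$ with a label $\le k$, and $A^+$ the set
of points with a label $>k$. Both are open in $\Pi$, since for fixed $x$ nearness
is an open condition and $N(\cdot,x)$ is locally constant. Lemma~\ref{wall} gives
a curve $\Gamma$, each point of which has both a label $\le k$ and a label $>k$.

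\smallskip
\emph{Step 1: $\Phi(\Gamma)$ accumulates at every point of $X$.}
The limit set $Y$ of $\Phi(\Gamma)$ is a subcontinuum of $\bd K\subset X$.
Prolong $\Phi(\Gamma)$ from its initial point to $\infty$ along an external ray.
This gives a ray $J$ with $\ol J\cap K=Y$. Suppose that $p\in Y$ and
$f(p)\notin Y$. Since $f(p)\in K$, we have $f(p)\notin\ol J$. By Lemma~\ref{lock}
and \eqref{near}, a point $\zeta\in\Gamma$ with $\Phi(\zeta)$ close enough to $p$
has only the label $N(\zeta,p)$, which is impossible. Hence $f(Y)\subset Y$, and
$Y=X$ by the standing hypothesis.

\smallskip
\emph{Step 2: $\Phi(\Gamma)$ does not accumulate at $a$.}
Let $W\subset B(a,\e)$ be a closed round disk about $a$ in the interior of
$D_\rho$, and suppose that $\Phi(\Gamma)$ meets $W$. Starting from the right edge
of $\Pi$, let $\zeta_0$ be the first point of the lower edge, and $\zeta_1$ the
first point of $\Gamma$, that $\Phi$ maps into $W$. Put $z_j=\Phi(\zeta_j)$.
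Choose $x$ near $\zeta_1$ with $N(\zeta_1,x)>k$. By \eqref{near},
$x\in B(a,3\e)$, so $N(\zeta_0,x)=k$ by \eqref{edge}.

Let $\alpha$ be the arc which runs from $\zeta_0$ along the lower edge, up the
right edge to $\Gamma$, and along $\Gamma$ to $\zeta_1$. The arc $\Phi(\alpha)$
meets $W$ only in its endpoints. Followed by the segment $[z_1,z_0]\subset W$, it
forms a simple closed curve $S\subset D_\rho$. Since $S$ traverses an arc of
$\bd D_\rho$ counterclockwise, $S$ is oriented counterclockwise. So all its
winding numbers are $0$ or $1$.

On the other hand, $L(\cdot,f(x))$ is a continuous branch of $\log(z-f(x))$ along
$\Phi(\alpha)$. The segment lies in $B(x,m)$, so $\Lambda(\cdot,x)$ is such a
branch along the segment. Thus $f(x)\notin S$, and
\begin{align*}
\win(S,f(x))
&=\frac{L(\zeta_1,f(x))-L(\zeta_0,f(x))+\Lambda(z_0,x)-\Lambda(z_1,x)}{2\pi i}\\
&=N(\zeta_0,x)-N(\zeta_1,x)<0 .
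\end{align*}
This is impossible, so $\Phi(\Gamma)$ misses $W$.

\smallskip
Since $a\in X$, the two steps contradict each other.
\end{proof}

\begin{thm}[Unique Outchannel]\label{unique}
Suppose that $(f,X)$ satisfies the standing hypothesis. Then $X$ has exactly one
outchannel $\E_t$. It is geometric and dense, and
\[
\pr(\E_t)=X=\bd T(X)=f(X).
\]
Moreover, for every admissible crosscut $Q$, and in particular for every
sufficiently small crosscut,
\[
\var(f,Q)=
\begin{cases}
-1 & \text{if $R_t$ crosses $Q$ essentially,}\\
\phantom{-}0 & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
By Theorem~\ref{monotone} and \eqref{turn}, the number $t=\sup\{s\mid V(s)\ge0\}$
is finite. For a landing angle $s\in(t-1,t)$ we have $V(s)\ge0$ and
$V(s)-1=V(s+1)<0$, so $V(s)=0$. Hence $V=-n$ on the landing angles in
$(t+n-1,t+n)$, for each $n\in\Z$. By Proposition~\ref{increment}, the formula for
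$\var(f,Q)$ holds whenever $Q$ is admissible and spans $(s,s')$ with
$s,s'\notin t+\Z$.

Let $p\in\pr(\E_t)$, and let $Q_n\to p$ be crosscuts as in (P3). Each $Q_n$ meets
$R_t$, and $\var(f,Q_n)=-1$ for large $n$. Taking $J\subset R_t$ in
Definition~\ref{variation}, we see that $f(\ol{Q_n})$ meets $R_t$. Therefore
$f(p)\in\ol{R_t}\cap K=\pr(\E_t)$. By the standing hypothesis, $\pr(\E_t)=X$.
Since $\pr(\E_t)\subset\bd K\subset X$, also $X=\bd K$. The continuum
$f(X)\subset X$ is mapped into itself, so it too equals $X$.

Since $X$ is not a point, $R_t$ does not land. Thus no spanned interval ends in
$t+\Z$, and the formula holds for all admissible crosscuts. Finally, the
crosscuts of a chain defining a prime end $\E_{t'}$ have diameters tending to $0$
and span intervals shrinking to $t'$. Their variation is therefore eventually
$-1$ if $\E_{t'}=\E_t$, and eventually $0$ otherwise. So $\E_t$ is the only
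outchannel, and the formula shows that it is geometric.
\end{proof}

\section{Fixed points for positively oriented maps}

Following \cite{fmot}, a map $f:\C\to\C$ is \emph{positively oriented} if
$\win(f|_S,f(p))>0$ for every counterclockwise simple closed curve $S$ and every
$p\in T(S)$ with $f(p)\notin f(S)$. Since $\win(f|_S,v)=0$ for $v\notin f(T(S))$,
such a map satisfies
\begin{equation}\label{positive}
\win(f|_S,v)\ge0\quad\text{for all }v\notin f(S).
\end{equation}
Nothing else about $f$ will be used. The following lemma, and the idea of its
proof, are those of \cite[Corollary 10.2]{fmot}.

\begin{lem}\label{posvar}
Let $f$ and $X$ be as in Section~\ref{tools}, with $f$ positively oriented. Then
$\var(f,Q)\ge0$ for every admissible crosscut $Q$.
\end{lem}

\begin{proof}
Let $Q$ run from $a$ to $b$, and let $C$ be its lift from $is$ to $is'$. Choose
$\zeta\in C$ and a half-line $J\subset U$ starting at $v=\Phi(\zeta)$. For small
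$r>0$, let $C_r$ be the closure of the component of $C\cap\{\re>r\}$ containing
$\zeta$. Let $I_r$ be the vertical segment from the terminal point of $C_r$ to
its initial point. As $r\to0$ the arcs $C_r$ exhaust $C$. So for small $r$ the
segment $I_r$ points downward and has length less than $1$, and $C_r\cup I_r$ is
a counterclockwise simple closed curve. Its image $S$ under $\Phi$ is simple,
because $\Phi(I_r)$ is an arc of $\bd D_r$ and $\Phi(C_r)$ meets $D_r$ only in
its endpoints. It is counterclockwise because $\Phi$ is holomorphic on $\HH$.

Consider the path which goes from $b$ back along $Q$ to $S$, then along
$\Phi(I_r)$, and then back along $Q$ to $a$. For small $r$ it lies so close to
$X$ that its $f$-image $\beta$ misses $J$. Use this $\beta$ in
Definition~\ref{variation}. The two retraced ends cancel, and
$\var(f,Q)=\win(f|_S,v)\ge0$ by \eqref{positive}.
\end{proof}

\begin{thm}\label{fixpoint}
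If $f:\C\to\C$ is positively oriented and $X$ is a continuum with
$f(X)\subset T(X)$, then $f$ has a fixed point in $T(X)$.
\end{thm}

\begin{proof}
Suppose not, so that Section~\ref{tools} applies. Choose $\delta>0$ such that all
crosscuts of diameter less than $\delta$ are admissible. By (P1), $\R/\Z$ is
covered by open intervals $(s,s')$ of length less than $1/4$ such that the
semicircle from $is$ to $is'$ has a $\Phi$-image of length less than $\delta/2$.
Take a minimal finite subcover and lift it to $\R$. We obtain intervals
$(s_j,s'_j)$, $j\in\Z$, with
\[
s_j<s_{j+1}<s'_j<s'_{j+1}\quad\text{and}\quad s_{j+n}=s_j+1
\]
for some $n$. Consecutive semicircles cross, so their union contains an arc from
$is_j$ to $is_{j+1}$. The image of this arc is an admissible crosscut $Q_j$
spanning $(s_j,s_{j+1})$. By Lemma~\ref{posvar}, Proposition~\ref{increment} and
\eqref{turn},
\[
0\le\sum_{j=0}^{n-1}\var(f,Q_j)=V(s_0+1)-V(s_0)=-1,
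\]
a contradiction.
\end{proof}

\end{document}
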